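\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator\TDD{\mathsf{TDD}}
\DeclareMathOperator\RD{\mathsf{RD}}

\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Complexes of bounded Dushnik-Miller dimension need exponential grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simplicial complex with $n$ vertices and Dushnik-Miller dimension $d$ has a straight line embedding in $\RR^{d-1}$, on a grid of size $2^{O(n)}$.
For $d=3$, Schnyder showed that a grid of linear size is enough.
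It has been an open problem whether the exponential bound can be reduced for larger $d$, even for TD-Delaunay complexes.
We prove that it is optimal for every $d\ge5$: some TD-Delaunay complexes need a grid of size $2^{\Omega(n)}$.
For $d=4$ we prove a lower bound of $2^{\Omega(\sqrt n)}$.
Polynomial grids thus exist exactly when $d\le 3$.
\end{abstract}

\section{Introduction}

The Dushnik-Miller dimension~\cite{DM} of a simplicial complex is the least number of linear orders on its faces whose intersection is the inclusion order.
Schnyder~\cite{S89} proved that a graph has dimension at most $3$ exactly when it is planar.
His proof has a famous quantitative side: it leads to a straight line drawing of every planar graph with $n$ vertices on an $n\times n$ grid~\cite{S90} (see also~\cite{FPP}).

The qualitative side extends to all dimensions.
Bayer, Peeva and Sturmfels~\cite{BPS} and Ossona de Mendez~\cite{Ossona} showed that a complex of Dushnik-Miller dimension at most $d$ has a straight line embedding in $\RR^{d-1}$.
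In both proofs the coordinates of a vertex are obtained by raising a constant to its ranks in $d$ linear orders, so the grid has exponential size.
One may hope to do better for complexes which already come with a geometry.
Planar triangulations are Delaunay graphs for the triangular distance~\cite{BGHI}, and the same definition with a regular simplex of $\RR^{d-1}$ gives the \emph{TD-Delaunay complexes}.
Gon\c{c}alves and Isenmann~\cite{GI} disproved a conjecture of Mary by showing that, for $d=4$, not all the complexes defined by $d$ orders are of this kind.
They conclude by recalling the open problem of reducing the grid size in the theorem of Ossona de Mendez, and they ask whether this can be done at least for TD-Delaunay complexes.

We show that no polynomial bound holds in either problem, for any $d\ge4$.
Let $N_d(n)$ be the least $N$ such that every complex with at most $n$ vertices and Dushnik-Miller dimension at most $d$ has a straight line embedding with its vertices in $\{0,\ldots,N\}^{d-1}$.
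While $N_3(n)=O(n)$, we obtain
\[
2^{\Omega(\sqrt n)}\le N_4(n)\le 2^{O(n)}
\qquad\text{and}\qquad
N_d(n)=2^{\Theta(n)}\quad\text{for every fixed } d\ge5 .
\]
The lower bounds are attained by TD-Delaunay complexes of explicit point sets with integer coordinates of order $n$.
They remain valid if rational coordinates are allowed.
For $d=4$ we do not determine the right exponent.

The proof has a topological part and a planar part.
We first use linking numbers to show that the orders force some vertices to lie inside some triangles, when the embedding is viewed from an outer vertex.
We then combine two such views and show that their constraints produce exponential growth.
Obstructing straight line embeddings by linked cycles is an old idea, used for instance by Brehm~\cite{Brehm}.
For complexes with no restriction on their Dushnik-Miller dimension, straight line embeddability is even $\exists\RR$-complete~\cite{AKM}.
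The planar part is in the spirit of the exponential area bound for upward drawings~\cite{DTT}.
The difficulty in our setting is that all the constraints have to come from a fixed number of linear orders.

Section~\ref{sec:rep} deals with representations and their embeddings.
Sections~\ref{sec:link} and~\ref{sec:plane} contain the topological and the planar lemmas.
The lower bounds are proved in Section~\ref{sec:four} for $d=4$ and in Section~\ref{sec:five} for $d\ge5$.
In Section~\ref{sec:rect} we show that rectangular Delaunay complexes, a subclass of the TD-Delaunay complexes of $\RR^3$, do embed on a polynomial grid.
Logarithms are in base $2$, we write $[d]=\{1,\ldots,d\}$, and implicit constants may depend on $d$.

\section{Representations and straight line embeddings}\label{sec:rep}

\subsection{Representations}

\begin{definition}
A \emph{$d$-representation} $R$ on a finite set $V$ is a sequence of linear orders $\le_1,\ldots,\le_d$ on $V$.
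An element $x$ \emph{dominates} a set $F\subseteq V$ in $\le_i$ if $p\le_i x$ for all $p\in F$.
The faces of the complex $\Sigma(R)$ are the sets $F$ such that each $x\in V$ dominates $F$ in at least one order.
\end{definition}

A complex has Dushnik-Miller dimension at most $d$ if and only if it is a subcomplex of $\Sigma(R)$ for some $d$-representation $R$ on its vertex set~\cite{Ossona}.

Let $H_d=\{x\in\RR^d: x_1+\cdots+x_d=0\}\simeq\RR^{d-1}$.
A finite set $\PP\subset H_d$ is in \emph{general position} if each coordinate takes distinct values on $\PP$.
The coordinates then define a $d$-representation $R(\PP)$.
The faces of the TD-Delaunay complex $\TDD(\PP)$ are the sets cut out of $\PP$ by the regular simplices $\{x\in H_d: x_i\le c_i \text{ for all } i\}$ which have no point of $\PP$ in their interior.
We only use the equality $\TDD(\PP)=\Sigma(R(\PP))$, proved in~\cite{GI} (for a translate of $H_d$).

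\begin{definition}
A $d$-representation is \emph{standard} if every element is a vertex of $\Sigma(R)$, and if $V$ consists of $d$ \emph{outer} vertices $M_1,\ldots,M_d$ and at least one \emph{inner} vertex, where $M_i$ is the maximum of $\le_i$ and is smaller than all the inner vertices in every other order.
\end{definition}

Consider a non-empty set of points of $H_d$ in general position whose coordinates have absolute value at most $K$.
No point is smaller than another in all the coordinates.
By \emph{adding outer vertices} we mean adding the points $M_i=(K+i)(d\,e_i-(1,\ldots,1))$ for $i\in[d]$, where $e_1,\ldots,e_d$ is the canonical basis.
The resulting set is in general position and its representation is standard.

In a standard representation, let $F$ be a set of inner vertices and let $J\subseteq[d]$. The definitions give
\begin{equation}\label{eq:face}
F\cup\{M_j:j\in J\}\in\Sigma(R)\iff\text{each inner vertex dominates $F$ in some $\le_i$ with $i\notin J$.}
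\end{equation}
In particular, the link of $M_j$ in $\Sigma(R)$ is $\Sigma(R')$, where $R'$ is obtained by deleting the element $M_j$ and the order $\le_j$.

\begin{theorem}[Scarf~\cite{Scarf}, see also~\cite{BPS,FK}]\label{thm:scarf}
If $R$ is a standard $d$-representation, then $\Sigma(R)$ is the boundary complex of a simplicial $d$-polytope with the facet $\{M_1,\ldots,M_d\}$ removed.
In particular, it is a triangulated $(d-1)$-ball whose boundary consists of the proper subsets of $\{M_1,\ldots,M_d\}$.
\end{theorem}

\subsection{Realizations}

A \emph{straight line embedding} of a complex maps its vertices to points, so that faces are mapped to simplices and two such simplices intersect exactly in the image of the common face.
By splitting an affine dependence into its positive and negative parts, one sees that this is equivalent to the following condition: disjoint non-empty faces have disjoint convex hulls.
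The \emph{size} of an embedding with rational coordinates is the largest absolute value of their numerators and denominators.
It is convenient to use homogeneous coordinates.

\begin{definition}
A \emph{realization} of $\Sigma(R)$ is a map $f$ from its vertices to an open linear half-space of $\RR^d$, such that the cones generated by the images of two disjoint faces meet only in $0$.
When $R$ is standard, $f$ is \emph{normal} if each $f(M_i)$ is a positive multiple of $e_i$.
It has \emph{height at most $Q$} if, moreover, the coordinates of the inner vertices belong to $\{1,\ldots,Q\}$.
\end{definition}

Cutting the cones of a realization with a suitable hyperplane gives a straight line embedding in $\RR^{d-1}$.
Conversely, an embedding $h$ gives the realization $p\mapsto(1,h(p))$.
Realizations are preserved by invertible linear maps, by positive rescalings of the vectors, and by small perturbations.

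\begin{lemma}\label{lem:normal}
Let $R$ be a standard $d$-representation.
\begin{enumerate}
\item[(a)] In a normal realization the inner vertices have positive coordinates. Rescaling the vectors to have sum $1$ gives a homeomorphism from $\Sigma(R)$ onto the simplex $T$ with vertices $e_1,\ldots,e_d$.
\item[(b)] If $\Sigma(R)$ has a realization by integer vectors with entries of absolute value at most $N$, then it has a normal realization of height at most $d!\,N^d$. Hence an embedding in $\RR^{d-1}$ of size $N\ge2$ gives a normal realization of height $N^{O(1)}$.
\item[(c)] Forgetting the $j$-th coordinate of a normal realization gives a normal realization of the link of $M_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In any realization the vectors $f(M_i)$ are linearly independent, since a dependence would make the cones of two disjoint boundary faces meet.
In a hyperplane section we thus have an embedded $(d-1)$-ball of $\RR^{d-1}$ whose boundary is that of a simplex.
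The ball is therefore this simplex, and the inner vertices lie in its interior. This proves (a).

For (b), write the vectors in the basis $(f(M_i))_i$ and multiply them by the absolute value of the determinant of this basis.
Cramer's rule gives the bound.
For the second sentence, clear the denominators of each vector $(1,h(p))$.

For (c), let $F$ and $G$ be disjoint faces of the link, and let $x$ and $y$ be non-zero vectors of their cones which only differ in coordinate $j$.
Say $x=y+c\,e_j$ with $c\ge0$.
Then the cones of the disjoint faces $F$ and $G\cup\{M_j\}$ share $x$, a contradiction.
\end{proof}

The next lemma is the known exponential construction. We include its short proof because we need the variant (b).

\begin{lemma}[\cite{BPS,Ossona}]\label{lem:exp}
Let $R$ be a $d$-representation and let $t>d$. For each $i$, let $r_i$ be an integer valued function which is strictly increasing for $\le_i$. Set $g(p)=(t^{r_1(p)},\ldots,t^{r_d(p)})$.
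\begin{enumerate}
\item[(a)] The first $d-1$ coordinates of $g$ form a straight line embedding of $\Sigma(R)$. Hence $N_d(n)\le(d+1)^n$.
\item[(b)] If $R$ is standard, replacing each $g(M_i)$ by $t^{r_i(M_i)}e_i$ gives a normal realization.
\end{enumerate}
\end{lemma}
\begin{proof}
For a non-empty face $F$, let $\ell_F(x)=\sum_i x_i/\max_{p\in F}t^{r_i(p)}$.
We have $\ell_F(g(p))\le d$ for $p\in F$.
We have $\ell_F(g(q))\ge t$ for $q\notin F$, because $q$ dominates $F$ in some order.
Both bounds survive the replacement in (b), as $M_i$ dominates $F$ in $\le_i$.

Let $F$ and $G$ be disjoint faces, and let $x=\sum_{p\in F}\lambda_pg(p)$ and $y=\sum_{q\in G}\mu_qg(q)$ be non-zero, with non-negative coefficients.
For (a), suppose that these are convex combinations with the same first $d-1$ coordinates, and say $x_d\ge y_d$.
Then $d\ge\ell_F(x)\ge\ell_F(y)\ge t$, which is false.
For (b), $x=y$ would give both $d\sum\lambda_p\ge t\sum\mu_q$ and $d\sum\mu_q\ge t\sum\lambda_p$, which is impossible.
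\end{proof}

Given a normal realization $f$, we set $\rho(p)=f_1(p)/f_2(p)$ for each inner vertex $p$.
A \emph{staircase} is a sequence $p_1,\ldots,p_k$ of inner vertices which is decreasing in $\le_1$ and increasing in $\le_2$, and such that each other inner vertex is larger than some $p_i$ in both of these orders.

\begin{lemma}\label{lem:stair}
If $p_1,\ldots,p_k$ is a staircase, then $M_1,p_1,\ldots,p_k,M_2$ is a path in the link of $\{M_3,\ldots,M_d\}$, and $\rho(p_1)>\cdots>\rho(p_k)$ in every normal realization.
\end{lemma}
\begin{proof}
The vertex $p_l$ dominates $\{p_i,p_{i+1}\}$ in $\le_1$ if $l\le i$, and in $\le_2$ if $l>i$.
Each other inner vertex is above some $p_l$ in both orders, so it also dominates this pair in $\le_1$ or $\le_2$.
Similarly, every inner vertex dominates $p_1$ in $\le_2$ and $p_k$ in $\le_1$.
By~\eqref{eq:face} we have the claimed path.
By Lemma~\ref{lem:normal}(c), the first two coordinates embed it in the segment from $e_1$ to $e_2$, so $\rho$ decreases along it.
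\end{proof}

\section{Surrounded vertices}\label{sec:link}

In this section $R$ is a standard $4$-representation, and $\pi:\RR^4\to\RR^3$ forgets the last coordinate.
For a normal realization, $\pi$ describes the view from $M_4$.

\begin{definition}
Let $v$ be an inner vertex adjacent to the four outer vertices.
A triple $(x_1,x_2,x_3)$ of pairwise adjacent vertices \emph{surrounds} $v$ if, for each $i\in[3]$, either $x_i=M_i$, or $x_i$ is an inner vertex which is larger than $v$ in $\le_i$ and in $\le_4$, and smaller than $v$ in the two other orders.
\end{definition}

The triple is not required to be a face. For this reason the constraints given by the next lemma can overlap in the view from $M_4$.

\begin{lemma}\label{lem:surround}
If $(x_1,x_2,x_3)$ surrounds $v$, then in every normal realization $f$, the vector $\pi f(v)$ is a linear combination of $\pi f(x_1)$, $\pi f(x_2)$ and $\pi f(x_3)$ with three positive coefficients.
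\end{lemma}
\begin{proof}
Let $S$ be the set of indices $i$ such that $x_i$ is inner.
If $S$ is empty the statement follows from Lemma~\ref{lem:normal}(a), so we assume that it is not.
We view normal realizations as embeddings onto the tetrahedron $T$.
Let $C$ be the cycle $x_1x_2x_3$, and call its convex hull \emph{the triangle}.
For $i\in S$, let $C_i$ be the cycle $vM_4M_i$, which is disjoint from $C$.

In any normal realization, the edge $M_4M_i$ with $i\in S$ misses the triangle.
Indeed, on this edge the two coordinates $j\in[3]\setminus\{i\}$ vanish.
In a combination of $x_1,x_2,x_3$ this forces the coefficients of the two $x_j$ to vanish, and $x_i$ has only positive coordinates.

We first compute the linking number of $C$ and $C_i$ in one realization.
Apply Lemma~\ref{lem:exp}(b) with $t=10$, where $r_1,r_2,r_3$ are the ranks in $\le_1,\le_2,\le_3$ and $r_4$ is $2|V|$ times the rank in $\le_4$.
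Rescale the four coordinates so that $v$ becomes $\mathbf 1=(1,1,1,1)$.
Then rescale the vector of each $x_j$ into a vector $X_j$ whose $j$-th coordinate is $1$.
If $j\notin S$ then $X_j=e_j$.
If $j\in S$, then the fourth coordinate of $X_j$ is at least $10$, and the two remaining ones are at most $1/100$.
The matrix $E$ with columns $\pi X_j$ is thus the identity plus a non-negative matrix with row sums at most $1/50$.

The solution of $E\lambda=(1,1,1)$ satisfies $|\lambda_j-1|\le1/49$ for all $j$.
As $S\ne\emptyset$, we get $\sum_j\lambda_jX_j=\mathbf 1+c\,e_4$ with $c>0$.
So the edge $vM_4$ crosses the interior of the triangle, and it does so transversally because $E$ is invertible.
Now let $i\in S$ and suppose that $\mathbf 1+c\,e_i=\sum_j\lambda_jX_j$, with $c\ge0$ and all $\lambda_j\ge0$.
Then $\lambda_j\le1$ for $j\ne i$, so $\lambda_i\ge49/50$, and the fourth coordinate of the sum exceeds $1$, a contradiction.
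So the edge $vM_i$ misses the triangle.
Therefore $C$ and $C_i$ have linking number $\pm1$.

By Lemma~\ref{lem:normal}(a), this embedding and $f$ differ by a homeomorphism of $T$.
This homeomorphism fixes the boundary of $T$ pointwise, so it extends to the whole space.
Hence $C$ and $C_i$ are also linked in $f$, and $C_i$ meets the triangle for each $i\in S$.

Let $\Gamma$ be the cone generated by the vectors $\pi f(x_j)$, and let $y=\pi f(v)$.
If the edge $vM_4$ meets the triangle, then $y\in\Gamma$.
Otherwise $vM_i$ meets it for each $i\in S$, so $y+c_ie_i\in\Gamma$ for some $c_i>0$.
As $e_i\in\Gamma$ for $i\in[3]\setminus S$, the cone $\Gamma$ contains
\[
\sum_{i\in S}\frac{y_i}{c_i}\,(y+c_ie_i)+\sum_{i\in[3]\setminus S}y_ie_i=\Big(1+\sum_{i\in S}\frac{y_i}{c_i}\Big)y .
\]
Thus $y\in\Gamma$ in both cases.
This remains true after any small move of $f(v)$, so $y$ lies in the interior of $\Gamma$, which proves the lemma.
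\end{proof}

\section{Two lemmas in the plane}\label{sec:plane}

For a vector $p\in\RR^3$ with positive coordinates we set
\[
\rho(p)=p_1/p_2,\qquad s(p)=p_3/p_2,\qquad \xi(p)=p_1/p_3 .
\]
One may think of $\rho$ as a horizontal coordinate and of $s$ as a vertical one.
Suppose that $v$ lies in a triangle $aww'$ and is not too close to the side $ww'$.
The first lemma says that $a$ is then at nearly the same level as $v$, on the scale given by this side.

\begin{lemma}\label{lem:weight}
Let $a,w,w',v\in\RR^3$ have positive coordinates, where $v$ is a linear combination of $a,w,w'$ with positive coefficients and $s(w)<s(v)<s(w')$.
Let $A\ge A^+>B^+\ge B>0$ be such that $\rho(a)=A$, both $\rho(w)$ and $\rho(w')$ belong to $[B,B^+]$, and $\rho(v)^2\ge A^+B^+$.
\begin{enumerate}
\item[(a)] If $A^+\le4B^+$, then $\displaystyle |s(a)-s(v)|\le 3\,\frac{A-B}{A^+-B^+}\,\big(s(w')-s(w)\big)$.
\item[(b)] If $A^+\ge4B^+$, then $\displaystyle \Big|\frac1{s(a)}-\frac1{s(v)}\Big|\le 2\,\frac{\xi(a)}{\xi(v)}\,\Big(\frac1{s(w)}-\frac1{s(w')}\Big)$.
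\end{enumerate}
\end{lemma}
\begin{proof}
Write $v=\lambda a+q$, where $q$ is a positive combination of $w$ and $w'$.
Then $\rho(q)\in[B,B^+]$ and $s(q)\in[s(w),s(w')]$.

(a) Let $\theta=\lambda a_2/v_2\in(0,1)$.
We have $s(v)=\theta s(a)+(1-\theta)s(q)$, so
\[
\theta\,|s(a)-s(v)|=(1-\theta)\,|s(v)-s(q)|\le s(w')-s(w).
\]
We also have $\rho(v)=\theta A+(1-\theta)\rho(q)$, so
\[
\theta=\frac{\rho(v)-\rho(q)}{A-\rho(q)}\ge\frac{\sqrt{A^+B^+}-B^+}{A-B}
=\frac{A^+-B^+}{A-B}\cdot\frac{\sqrt{B^+}}{\sqrt{A^+}+\sqrt{B^+}}\ge\frac13\cdot\frac{A^+-B^+}{A-B}.
\]

(b) Let $\theta=\lambda a_3/v_3\in(0,1)$.
Now $1/s(v)=\theta/s(a)+(1-\theta)/s(q)$, so it is enough, as above, to bound $\theta$ from below.
We have $q_1\le B^+q_2\le B^+v_2$ and $v_1=\rho(v)v_2\ge2B^+v_2$.
Hence $\lambda a_1\ge v_1/2$, and
\[
\theta=\frac{\lambda a_1}{v_1}\cdot\frac{\xi(v)}{\xi(a)}\ge\frac12\cdot\frac{\xi(v)}{\xi(a)} .
\]
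\end{proof}

The second lemma shows that inequalities of this form cannot hold for many disjoint intervals.

\begin{lemma}\label{lem:count}
There is an absolute constant $C$ with the following property.
Let $I_1,\ldots,I_r$ be intervals of $\RR$ with disjoint interiors, listed from left to right or from right to left.
Let $g_m$ be the length of $I_m$, let $y_m\in I_m$, and let $\Phi_1\ge\cdots\ge\Phi_r$.
Suppose that all the $g_m$ and $\Phi_m$ belong to $[Q^{-2},Q]$, where $Q\ge2$, and that some reals $\sigma_1,\ldots,\sigma_r$ satisfy
\[
|\sigma_k-y_m|\le6\,\frac{\Phi_k}{\Phi_m}\,g_m\qquad\text{for all }k\le m .
\]
Then $r\le C\log Q$.
\end{lemma}
\begin{proof}
For $k<m$, comparing both $y_k$ and $y_m$ with $\sigma_k$ gives
\begin{equation}\label{eq:between}
\sum_{k<i<m}g_i\le|y_k-y_m|\le6g_k+6\,\frac{\Phi_k}{\Phi_m}\,g_m .
\end{equation}
Form $J=\lfloor r/24\rfloor$ blocks of $24$ consecutive intervals.
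Let $S_j\in[Q^{-2},24Q]$ be the total length of block $j$.
Let $\varphi_j$ be the value of $\Phi$ at the first index of block $j$, and set $\varphi_{J+1}=\Phi_r$.
For $2\le j<l\le J$, apply~\eqref{eq:between} to a shortest interval of block $j-1$ and a shortest interval of block $l$. This gives
\[
S_j\le\frac14S_{j-1}+\frac14\cdot\frac{\varphi_{j-1}}{\varphi_{l+1}}\,S_l .
\]
Call a block $j\ge2$ \emph{falling} if $S_j\le S_{j-1}/2$, and \emph{rising} otherwise. If $j$ is rising, then
\begin{equation}\label{eq:rising}
S_l\ge2\,\frac{\varphi_{l+1}}{\varphi_{j-1}}\,S_j\qquad\text{for all }l>j .
\end{equation}
Let $j_1<\cdots<j_t$ be the rising blocks and set $j_{t+1}=J+1$. For $i\le t$, let
\[
D_i=\varphi_{j_i-1}/\varphi_{\min(j_{i+1}+1,\,J+1)}\ge1 .
\]
Each $D_i$ is a product of ratios $\varphi_h/\varphi_{h+1}$, and a given $h$ occurs in at most three of these products.
Hence $\prod_iD_i\le(\varphi_1/\varphi_{J+1})^3\le Q^9$.

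By~\eqref{eq:rising}, $S_{j_{i+1}}\ge2S_{j_i}/D_i$ for $i<t$.
Multiplying these inequalities gives $2^{t-1}\le24Q^{12}$, so there are $O(\log Q)$ rising blocks.
Suppose now that $j_i$ is followed by a maximal run of $k\ge1$ falling blocks, ending with block $l$.
Then $2S_{j_i}/D_i\le S_l\le2^{-k}S_{j_i}$ by~\eqref{eq:rising}, so $k\le\log D_i$.
These runs have total length at most $9\log Q$.
Finally, at most $\log(24Q^3)$ falling blocks are not preceded by a rising block.
Therefore $J=O(\log Q)$.
\end{proof}

In what follows we write $\rho(p)$, $s(p)$ and $\xi(p)$ for the values of these functions on the first three coordinates of $f(p)$.
If $f$ has height at most $Q$, these values, their inverses, and the positive differences of two such numbers all belong to $[Q^{-2},Q]$.
A decreasing sequence in this range is \emph{more than halved}, from one term to the next, at most $3\log Q$ times.

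\section{A lower bound for $d=4$}\label{sec:four}

Given $L\ge1$, we list symbols of five types $a,b,u,w,v$.
The list consists of $L$ \emph{stages} followed by $a_{L+1},b_{L+1}$, and stage $j$ is
\[
a_j,\ b_j,\quad u_{j,0},\ w_{j,0},\quad v_{j,1},\ u_{j,1},\ w_{j,1},\quad\ldots,\quad v_{j,L},\ u_{j,L},\ w_{j,L}.
\]
The $k$-th symbol from the end of the list is placed at $k$ times the vector of its type:
\[
\begin{array}{c|rrrr}
a&+1&-1&-1&+1\\
b&-1&+1&+1&-1\\
u&+1&-1&+1&-1\\
w&-1&+1&-1&+1\\
v&+1&+1&-1&-1
\end{array}
\]
These points belong to $H_4$ and are in general position.
Let $\PP_L$ be the set obtained by adding outer vertices.
It has $n=3L^2+4L+6$ points, with integer coordinates of order $n$.

\begin{theorem}\label{thm:four}
Every straight line embedding of $\TDD(\PP_L)$ in $\RR^3$ with rational coordinates has size $2^{\Omega(\sqrt n)}$.
\end{theorem}
\begin{proof}
Let $f$ be a normal realization of height at most $Q\ge2$.
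By Lemma~\ref{lem:normal}(b), it is enough to prove that $L=O(\log Q)$.

Two inner vertices are compared by a simple rule: if $p$ precedes $q$ in the list, then $p>_iq$ exactly when the $i$-th sign of $p$ is positive.
Exchanging the indices $1\leftrightarrow2$ and $3\leftrightarrow4$ exchanges the types $a\leftrightarrow b$ and $u\leftrightarrow w$, and it fixes the type $v$.
We never use the relative position in the list of $a_j$ and $b_j$, or of $u_{j,i}$ and $w_{j,i}$.
So each statement below has a \emph{mirror} statement, in which $\rho$ is replaced by $1/\rho$.

\medskip\noindent\emph{Edges.}
Of two inner vertices, each is the larger one in two orders.
By~\eqref{eq:face}, every inner vertex is thus adjacent to the four outer vertices.
Suppose now that $p$ precedes $q$, that their types are not opposite vectors, and that no symbol of the type of $p$ lies between them.
We claim that $pq$ is an edge.
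A symbol before $p$, or $p$ itself, dominates $\{p,q\}$ in an order where its sign is positive.
A symbol $x$ between $p$ and $q$ does so in an order where $x$ is positive and $p$ is negative.
A symbol after $q$, or $q$ itself, does so in an order where $p$ and $q$ are both negative.
This proves the claim.
In particular, $a_jw_{j,i}$ and $w_{j,i-1}w_{j,i}$ are edges.

\medskip\noindent\emph{Surrounding triples.}
Let $v=v_{j,i}$, $w=w_{j,i-1}$ and $w'=w_{j,i}$.
By the comparison rule, $a_j$ is larger than $v$ exactly in the orders $1$ and $4$, and $w$ exactly in the orders $2$ and $4$.
Every symbol after $v$ is larger than $v$ exactly in the orders $3$ and $4$.
So $v$ is surrounded by each of
\[
(M_1,w,M_3),\quad(M_1,w,w'),\quad(a_j,M_2,M_3),\quad(M_1,M_2,a_{j+1}),\quad(a_j,w,w').
\]
We apply Lemma~\ref{lem:surround}.
The first triple gives $s(w)<s(v)$, and the second shows that $s(v)$ is a weighted mean of $s(w)$ and $s(w')$.
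The third and the fourth compare $\xi(v)$ with $\xi(a_j)$ and $\xi(a_{j+1})$. We obtain
\begin{equation}\label{eq:mono4}
s(w_{j,i-1})<s(v_{j,i})<s(w_{j,i})\qquad\text{and}\qquad\xi(a_{j+1})<\xi(v_{j,i})<\xi(a_j).
\end{equation}
The fifth triple will allow us to use Lemma~\ref{lem:weight}.

\medskip\noindent\emph{Choice of a stage.}
The symbols of types $a$ and $u$ in the order of the list, followed by those of types $b$ and $w$ in the reverse order, form a staircase.
Indeed, $v_{j,i}$ is larger than $w_{j,i}$ in both $\le_1$ and $\le_2$.
Set $A_j=\rho(a_j)$ and $B_j=\rho(b_j)$. Lemma~\ref{lem:stair} gives
\[
A_j>\rho(u_{j,i})>A_{j+1}>B_{j+1}>\rho(w_{j,i})>B_j .
\]
Consider the sequences $A_j-B_j$ and $\xi(a_j)$, and their mirrors $1/B_j-1/A_j$ and $f_2(b_j)/f_4(b_j)$.
All four are decreasing and lie in $[Q^{-2},Q]$.
If $L\le12\log Q$ we are done.
Otherwise we fix a stage $j$ such that none of them is more than halved from $j$ to $j+1$.

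Up to taking the mirror, at least $L/2$ indices $i$ satisfy $\rho(v_{j,i})^2\ge A_{j+1}B_{j+1}$.
For each of them, apply Lemma~\ref{lem:weight} to $a_j,w_{j,i-1},w_{j,i},v_{j,i}$ with $(A,A^+,B^+,B)=(A_j,A_{j+1},B_{j+1},B_j)$.
Set $\tau=s$ if $A_{j+1}\le4B_{j+1}$, and $\tau=1/s$ otherwise.
By the choice of $j$ and by~\eqref{eq:mono4}, we get in both cases
\[
|\tau(a_j)-\tau(v_{j,i})|\le6\,|\tau(w_{j,i})-\tau(w_{j,i-1})| .
\]
By~\eqref{eq:mono4} again, the intervals with ends $\tau(w_{j,i-1})$ and $\tau(w_{j,i})$ are ordered along the line, have disjoint interiors, and contain the corresponding $\tau(v_{j,i})$.
Lemma~\ref{lem:count}, with all $\Phi_m=1$ and all $\sigma_k=\tau(a_j)$, gives $L/2\le C\log Q$.
\end{proof}

The graph of $\TDD(\PP_L)$ is very thin.
If a symbol of the type of $p$ lies between $p$ and $q$, then it dominates $\{p,q\}$ in no order.
So the only earlier neighbours of a symbol are the most recent symbols of each type.
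Together with the four outer vertices, this shows that the graph has pathwidth at most $9$.

\section{A tight lower bound for $d\ge5$}\label{sec:five}

In the previous construction each $a_j$ only constrains its own stage, and this is the reason for the square root.
With a fifth order, a vertex can constrain all the later ones.
Given $L\ge1$, let $K=5(L+1)$ and consider the following points of $H_5$:
\[
\begin{array}{rcll}
u_k&=&(1-4k,\ \ k-3K,\ \ 4k-1,\ \ 2K+k,\ \ K-2k)&\text{for }k\in[L+1],\\
w_k&=&(k-3K,\ \ 2-4k,\ \ 4k-2,\ \ K-2k,\ \ 2K+k)&\text{for }k\in[L+1],\\
v_k&=&(-4k,\ \ -4k,\ \ 4k,\ \ 2k,\ \ 2k)&\text{for }k\in[L].
\end{array}
\]
They are in general position, and their orders are the following, each line being increasing from left to right:
\[
\begin{array}{c|l}
\le_1& w_1\ \cdots\ w_{L+1}\quad u_{L+1}\ v_L\ u_L\ \cdots\ v_1\ u_1\\
\le_2& u_1\ \cdots\ u_{L+1}\quad w_{L+1}\ v_L\ w_L\ \cdots\ v_1\ w_1\\
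\le_3& w_1\ u_1\ v_1\ \cdots\ w_L\ u_L\ v_L\ w_{L+1}\ u_{L+1}\\
\le_4& v_1\ \cdots\ v_L\quad w_{L+1}\ \cdots\ w_1\quad u_1\ \cdots\ u_{L+1}\\
\le_5& v_1\ \cdots\ v_L\quad u_{L+1}\ \cdots\ u_1\quad w_1\ \cdots\ w_{L+1}
\end{array}
\]
For $d\ge5$, send each point $x$ to $((d-4)x_1,\ldots,(d-4)x_4,x_5,\ldots,x_5)\in H_d$, where $x_5$ is repeated $d-4$ times.
Let $\PP_L^d$ be the set obtained by adding outer vertices.
It has $n=3L+2+d$ points, with integer coordinates of order $n$.

\begin{theorem}\label{thm:five}
For $d\ge5$, every straight line embedding of $\TDD(\PP^d_L)$ in $\RR^{d-1}$ with rational coordinates has size $2^{\Omega(n)}$.
\end{theorem}
\begin{proof}
Let $f$ be a normal realization of height at most $Q\ge2$. We prove that $L=O(\log Q)$.
The link of $\{M_6,\ldots,M_d\}$ is $\TDD(\PP^5_L)$, so by Lemma~\ref{lem:normal}(c) we may assume that $d=5$.

The mirror now exchanges the indices $1\leftrightarrow2$ and $4\leftrightarrow5$, and the vertices $u_k\leftrightarrow w_k$.
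It preserves the table, except for the relative position of $u_k$ and $w_k$ in $\le_3$, which we never use.
The sequence $u_1,\ldots,u_{L+1},w_{L+1},\ldots,w_1$ is a staircase.
With $A_k=\rho(u_k)$ and $B_k=\rho(w_k)$, Lemma~\ref{lem:stair} gives
\[
A_1>\cdots>A_{L+1}>B_{L+1}>\cdots>B_1 .
\]

\noindent\emph{Edges in the link of $M_5$.}
For inner vertices, $p<_3q$ implies $p>_1q$ or $p>_2q$.
So the link of $M_5$ is the complex of a standard $4$-representation, with orders $\le_1,\ldots,\le_4$.
Using~\eqref{eq:face}, we check that it has the following edges.
\begin{itemize}
\item $v_mM_i$ for $i\in[4]$. A vertex $u_k$ or $w_k$ is larger than $v_m$ in $\le_4$ and in one of the first three orders. A vertex $v_k\ne v_m$ is larger than $v_m$ either in $\le_1$ and $\le_2$, or in $\le_3$ and $\le_4$.
\item $w_mM_3$ and $w_mw_{m+1}$, by Lemma~\ref{lem:stair}.
\item $w_mM_1$. Each $u_k$ dominates $w_m$ in $\le_4$, and the orders $\le_2$ and $\le_3$ are opposite on the remaining inner vertices.
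\item $u_kw_m$ for $k\le m$. The vertex $u_l$ dominates this pair in $\le_1$ if $l\le k$, and in $\le_4$ if $l\ge k$. The vertices $w_1,v_1,\ldots,v_{m-1},w_m$ dominate it in $\le_2$, and the vertices $v_m,w_{m+1},\ldots,v_L,w_{L+1}$ dominate it in $\le_3$.
\end{itemize}

\noindent\emph{Surrounding triples.}
The table shows that, in this link, $v_m$ is surrounded by $(M_1,w_m,M_3)$, by $(M_1,w_m,w_{m+1})$, and by $(u_k,w_m,w_{m+1})$ for every $k\le m$.
By Lemmas~\ref{lem:normal}(c) and~\ref{lem:surround}, the first two triples and their mirrors in the link of $M_4$ give
\begin{equation}\label{eq:mono5}
s(w_m)<s(v_m)<s(w_{m+1})\qquad\text{and}\qquad\xi(u_m)>\xi(v_m)>\xi(u_{m+1}).
\end{equation}

\noindent\emph{Counting.}
The sequences $A_m-B_m$ and $\xi(u_m)$, and their mirrors $1/B_m-1/A_m$ and $1/s(w_m)$, are decreasing and lie in $[Q^{-2},Q]$.
Discard the at most $12\log Q$ indices $m\in[L]$ such that one of them is more than halved from $m$ to $m+1$.
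Split the other indices into four classes, according to whether $\rho(v_m)^2\ge A_{m+1}B_{m+1}$ and to whether $A_{m+1}\le4B_{m+1}$.
By the mirror, it is enough to bound the size of the two classes in which $\rho(v_m)^2\ge A_{m+1}B_{m+1}$.

For $k\le m$ in one of these classes, apply Lemma~\ref{lem:weight} to $u_k,w_m,w_{m+1},v_m$ with $(A,A^+,B^+,B)=(A_k,A_{m+1},B_{m+1},B_k)$.
In the class where $A_{m+1}\le4B_{m+1}$, set $\tau=s$ and $\Phi_m=A_m-B_m$.
In the other class, set $\tau=1/s$ and $\Phi_m=\xi(u_m)$, so that $\xi(v_m)>\Phi_{m+1}$ by~\eqref{eq:mono5}.
As $\Phi_{m+1}\ge\Phi_m/2$, we get in both cases
\[
|\tau(u_k)-\tau(v_m)|\le6\,\frac{\Phi_k}{\Phi_m}\,|\tau(w_{m+1})-\tau(w_m)| .
\]
By~\eqref{eq:mono5}, Lemma~\ref{lem:count} applies to the intervals with ends $\tau(w_m)$ and $\tau(w_{m+1})$, with $y_m=\tau(v_m)$ and $\sigma_k=\tau(u_k)$.
Each class thus has at most $C\log Q$ indices, and $L\le(12+4C)\log Q$.
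\end{proof}

Together with Lemma~\ref{lem:exp}(a), Theorems~\ref{thm:four} and~\ref{thm:five} give the bounds on $N_d(n)$ stated in the introduction.
They also apply to the polytopes of Theorem~\ref{thm:scarf}.
This contrasts with stacked polytopes, which fit on a polynomial grid in every fixed dimension~\cite{DS}.

\begin{corollary}
Any realization with integer vertices of the simplicial polytope associated with $\PP_L$, whose graph has pathwidth at most $9$, has a coordinate of absolute value $2^{\Omega(\sqrt n)}$.
For the polytope associated with $\PP^d_L$, the bound is $2^{\Omega(n)}$.
\end{corollary}
\begin{proof}
Suppose that the coordinates are bounded by $N\ge2$.
Each facet is supported by an affine function with integer coefficients of size $N^{O(1)}$ which is non-negative on the polytope.
At the barycenter $b$ of the facet $\{M_1,\ldots,M_d\}$, the function of any other facet is at least $1/d$.
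Let $c$ be an inner vertex.
For some integer $D=N^{O(1)}$, the point $z=b+(b-c)/D$ is therefore beyond this facet and beneath all the others.
The integer vectors $dD(p-z)$, where $p$ ranges over the vertices, then form a realization of the TD-Delaunay complex, namely the cone over a Schlegel diagram.
Lemma~\ref{lem:normal}(b) gives a normal realization of height $N^{O(1)}$, to which the two proofs above apply.
\end{proof}

\section{Link with rectangular Delaunay complexes}\label{sec:rect}

Let $\PP$ be a set of $n$ points of the plane with distinct abscissas and distinct ordinates.
The faces of its \emph{rectangular Delaunay complex} $\RD(\PP)$ are the sets cut out of $\PP$ by axis-parallel rectangles which have no point of $\PP$ in their interior.
These complexes are TD-Delaunay complexes of $\RR^3$~\cite{GI}.
For this subclass the grid can be reduced, by a variant of the usual lifting to a paraboloid.

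\begin{proposition}
The complex $\RD(\PP)$ has a straight line embedding on an $n\times n\times n^2$ grid.
\end{proposition}
\begin{proof}
Replacing the coordinates by their ranks, we assume that $\PP\subseteq[n]^2$.
We map $(x,y)$ to $(x,y,y^2)$.
It is enough to separate any two disjoint non-empty faces $F$ and $G$ by a combination of $1,x,y$ and $y^2$.
The bounding box of each face contains no point of the other face.
If the two boxes are disjoint, then $x$ or $y$ separates the faces, so we assume that they meet.

Suppose that the $x$-range of one face, say $G$, is contained in that of the other, and let $[y_1,y_2]$ be the $y$-range of $F$.
Then $(y-y_1)(y-y_2)$ is non-positive on $F$ and positive on $G$.

Suppose now that the $x$-ranges are not nested.
Then the $y$-ranges are not nested either, since otherwise the leftmost or the rightmost point of one face would lie in the box of the other.
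Up to reflections, the boxes intersect in $[x_1,x_2]\times[y_1,y_2]$, where $(x_2,y_2)$ is the upper right corner of the box of $F$ and $(x_1,y_1)$ is the lower left corner of the box of $G$.
This intersection contains no point of $F\cup G$.
Hence $\frac{x-x_1}{x_2-x_1}+\frac{y-y_1}{y_2-y_1}$ is smaller than $1$ on $F$ and larger than $1$ on $G$.
\end{proof}

\section{Conclusion}

Schnyder's grid theorem has no analogue beyond the plane, and for $d\ge5$ the exponential construction of~\cite{BPS,Ossona} is optimal up to the base of the exponent.
For $d=4$ a gap remains between $2^{\Omega(\sqrt n)}$ and $2^{O(n)}$.
It would be interesting to know whether the complexes of Dushnik-Miller dimension $4$ always fit on a grid of size $2^{o(n)}$.

One can also give the complex more room.
A face has at most $d$ vertices, so placing the vertices on the moment curve gives an embedding in $\RR^{2d-1}$ on a polynomial grid.
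Our linking argument is specific to $\RR^{d-1}$.
For $d\ge4$, what is the least $m$, between $d$ and $2d-1$, such that all the complexes of Dushnik-Miller dimension $d$ embed on a polynomial grid of $\RR^m$?

\begin{thebibliography}{99}
\bibitem{AKM} M.~Abrahamsen, L.~Kleist and T.~Miltzow. Geometric embeddability of complexes is $\exists\RR$-complete. In \emph{Proc.\ SoCG}, 2023.
\bibitem{BPS} D.~Bayer, I.~Peeva and B.~Sturmfels. Monomial resolutions. \emph{Math.\ Res.\ Lett.} 5:31--46, 1998.
\bibitem{BGHI} N.~Bonichon, C.~Gavoille, N.~Hanusse and D.~Ilcinkas. Connections between Theta-graphs, Delaunay triangulations, and orthogonal surfaces. In \emph{Proc.\ WG}, 2010.
\bibitem{Brehm} U.~Brehm. A nonpolyhedral triangulated M\"obius strip. \emph{Proc.\ Amer.\ Math.\ Soc.} 89:519--522, 1983.
\bibitem{DS} E.~D.~Demaine and A.~Schulz. Embedding stacked polytopes on a polynomial-size grid. arXiv:1403.7980.
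\bibitem{DTT} G.~Di Battista, R.~Tamassia and I.~G.~Tollis. Area requirement and symmetry display of planar upward drawings. \emph{Discrete Comput.\ Geom.} 7:381--401, 1992.
\bibitem{DM} B.~Dushnik and E.~W.~Miller. Partially ordered sets. \emph{Amer.\ J.\ Math.} 63:600--610, 1941.
\bibitem{FK} S.~Felsner and S.~Kappes. Orthogonal surfaces and their CP-orders. \emph{Order} 25:19--47, 2008.
\bibitem{FPP} H.~de Fraysseix, J.~Pach and R.~Pollack. How to draw a planar graph on a grid. \emph{Combinatorica} 10:41--51, 1990.
\bibitem{GI} D.~Gon\c{c}alves and L.~Isenmann. Dushnik-Miller dimension of TD-Delaunay complexes. arXiv:1803.09576.
\bibitem{Ossona} P.~Ossona de Mendez. Geometric realization of simplicial complexes. In \emph{Proc.\ Graph Drawing}, pages 323--332, 1999.
\bibitem{Scarf} H.~Scarf. \emph{The Computation of Economic Equilibria}. Yale University Press, 1973.
\bibitem{S89} W.~Schnyder. Planar graphs and poset dimension. \emph{Order} 5:323--343, 1989.
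\bibitem{S90} W.~Schnyder. Embedding planar graphs on the grid. In \emph{Proc.\ SODA}, pages 138--148, 1990.
\end{thebibliography}

\end{document}
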